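\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypo}[thm]{Hypothesis}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\del}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[A short proof of exponential convergence]{Contact instantons in the Morse-Bott case:
an action inequality and a short proof of exponential convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Oh and Wang proved that, for a Morse-Bott contact form, a contact instanton with
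bounded derivative, non-zero asymptotic action and zero asymptotic charge converges
exponentially with all derivatives to a closed Reeb orbit. We give a short proof of
this theorem. We first establish an elementary inequality for the contact action
which holds for every loop in the manifold. We then combine it with one integration
by parts to obtain a first order differential inequality for the energy of the end.

The proof uses no normal form, asymptotic operator or monotonicity lemma, and it does
not need to know in advance that the instanton approaches an orbit. It applies to every
compatible almost complex structure and to every value of the charge.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $M$ is a closed connected manifold with a contact form $\lambda$.
We write $\xi=\ker\lambda$ for the contact structure, $X$ for the Reeb vector field,
$\phi^s$ for its flow, and $\pi$ for the projection to the second summand of
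$$
TM=\R\{X\}\oplus\xi .
$$
Recall that $(\phi^s)^*\lambda=\lambda$.

\begin{defn}[Contact Triad]
A complex structure $J$ on $\xi$ makes $(M,\lambda,J)$ a \emph{contact triad} if
$\lambda\otimes\lambda+d\lambda(\pi\,\cdot\,,J\pi\,\cdot\,)$ is a Riemannian metric.
Norms, lengths and distances in $M$ refer to this metric.
\end{defn}

Give $[0,\infty)\times S^1$, where $S^1=\R/\Z$, the coordinates $(\tau,t)$, the flat
metric, and the complex structure $j\del_\tau=\del_t$. Subscripts $\tau$ and $t$ denote
partial derivatives. Following Oh and Wang \cite{OW2}, a smooth map
$w:[0,\infty)\times S^1\to M$ is a \emph{contact instanton} if
\begin{equation}\label{eq:instanton}
\pi w_\tau+J\pi w_t=0,\qquad d(w^*\lambda\circ j)=0 .
\end{equation}
The $M$-component of a pseudoholomorphic half-cylinder in the symplectization is an example.

For such half-cylinders, exponential convergence to a closed Reeb orbit is due to Hofer,
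Wysocki and Zehnder \cite{HWZ1} in the nondegenerate case, and to the same authors
\cite{HWZ4} and Bourgeois \cite{Bou} in the Morse-Bott case. Bao \cite{Bao} extended
it to asymptotically cylindrical ends. These proofs work in special coordinates near
the orbit. Oh and Wang \cite{OW3} treated contact instantons by constructing a canonical
neighborhood of the locus of closed orbits and applying a three-interval argument,
supplemented by a center of mass construction. Some assumption on the orbits is
needed, as Siefring's examples \cite{Sie} show.

The simplest earlier proof that we know is that of Gaddam and Venugopalan \cite{GV}.
They extract a limit orbit along a subsequence, untwist the curve by the Reeb flow, and
double it to a strip in $(\R\times M)^2$ with boundary on two cleanly intersecting
Lagrangians. They prove a monotonicity theorem for such strips, use it to show that the
strip is bounded and converges, and then apply exponential decay for strips.

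Each of these proofs has to bring the curve close to an orbit and keep it there. The purpose
of this paper is to prove the theorem of \cite{OW3} without that step, by using an
inequality which is valid on the whole loop space. Part \ref{part:geometry} proves the
inequality, and Part \ref{part:analysis} applies it.

\subsection{Closed Reeb orbits and the contact action}

Let $\mathfrak{Reeb}(M,\lambda)\subset(0,\infty)\times C^\infty(S^1,M)$ be the zero set of
$\Upsilon(T,z)=\dot z-TX(z)$.

\begin{defn}[Morse-Bott Type \cite{Bou,OW3}]\label{defn:MB}
The form $\lambda$ is of \emph{Morse-Bott type} if the following hold for each connected
component $\CR$ of $\mathfrak{Reeb}(M,\lambda)$:
\begin{enumerate}
\item $\CR$ is a smooth submanifold whose tangent spaces are the kernels of $d\Upsilon$;
\item the orbits in $\CR$ sweep out an embedded submanifold of $M$;
\item $d\lambda$ has constant rank on that submanifold.
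\end{enumerate}
\end{defn}

We use only condition (1), and only through the following property.

\begin{defn}[Clean Diffeomorphism]
A diffeomorphism $\psi$ of $M$ is \emph{clean} if each fixed point $p$ lies on a submanifold
$S\subset\Fix\psi$ with $T_pS=\ker(d\psi(p)-\id)$.
\end{defn}

We allow $\Fix\psi$ to be empty. Clearly $\psi$ is clean if and only if $\psi^{-1}$ is.
Condition (1) implies that $\phi^T$ is clean for all $T\neq0$ (Lemma \ref{lem:clean}).

\begin{thm}[Action Inequality]\label{thm:action}
Suppose that $\phi^T$ is clean. Then there is a constant $A_T>0$ such that every smooth loop
$x:S^1\to M$ satisfies
\begin{equation}\label{eq:action}
\Big|\int_{S^1}x^*\lambda-T\Big|\le A_T\int_{S^1}|\dot x-TX(x)|^2\,dt .
\end{equation}
\end{thm}

\subsection{The action method of exponential estimates}

The \emph{asymptotic action} and \emph{asymptotic charge} of a contact instanton $w$ are
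$$
T=E^\pi(w)+\int_{\{0\}\times S^1}w^*\lambda,\qquad
\CQ=\int_{\{0\}\times S^1}w^*\lambda\circ j,
$$
where $E^\pi(w)=\frac12\int_{[0,\infty)\times S^1}|\pi\,dw|^2$.

\begin{hypo}\label{hypo:basic}
The contact instanton $w$ has
\begin{enumerate}
\item \emph{finite $\pi$-energy}: $E^\pi(w)<\infty$;
\item \emph{bounded derivative}: $\sup|dw|<\infty$;
\item \emph{non-zero action}: $T\neq0$.
\end{enumerate}
\end{hypo}

Let $\nabla$ be any connection on $TM$ with $\nabla_XX=0$, for example the triad connection
of \cite{OW1}, which is the one used in \cite{OW3}.

\begin{thm}[Exponential Convergence]\label{thm:main}
Let $w$ satisfy Hypothesis \ref{hypo:basic}. Suppose that $\lambda$ is of Morse-Bott type,
or just that $\phi^T$ is clean, and let
$$
0<\delta<\kappa:=\frac1{4A_T+2}.
$$
Then there are a Reeb trajectory $\gamma:\R\to M$ with $\gamma(s+T)=\gamma(s)$ and constants
$C$, $C_l$ such that, at every point $(\tau,t)$,
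\begin{gather}
\dist\big(w(\tau,t),\gamma(Tt-\CQ\tau)\big)\le Ce^{-\delta\tau},\label{eq:main0}\\
|\pi w_\tau|+|\pi w_t|+|\lambda(w_\tau)+\CQ|+|\lambda(w_t)-T|\le Ce^{-\delta\tau},\label{eq:main1}\\
|\nabla^l dw|\le C_l\,e^{-\delta\tau}\qquad\text{for all }l\ge1.\label{eq:main2}
\end{gather}
\end{thm}

The case $\CQ=0$ is the main theorem of \cite[Section 1.2]{OW3}. That paper also
takes $J$ to be adapted to the locus of closed orbits and uses conditions (2) and (3) of
Definition \ref{defn:MB}. Here these assumptions are not needed. The rate $\delta$ is
the same for all $l$, and it is determined by the triad and the period of $\gamma$.

\begin{rem}
The constants $C$, $C_l$ depend on $w$, as they must: for each $r\in\R$ the map
$\gamma(Tt+re^{-2\pi\tau}\sin2\pi t)$ is a contact instanton of action $T$ and charge zero.
We do not claim that $\kappa$ is optimal. The paper \cite{GV} obtains a rate in terms of the
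spectral gap of the asymptotic operator and also covers stable Hamiltonian structures; we
pursue neither point.
\end{rem}

The strategy is as follows. Let $D(\tau)$ measure the squared $L^2$-norm of
$dw-X\otimes(T\,dt-\CQ\,d\tau)$ on the circle $\{\tau\}\times S^1$. The derivative in $\tau$
of the contact action controls only the $\xi$-component of this form. We add a correction
term to the action, and obtain a function $H$ which tends to zero and satisfies $H'\ge D/2$
for large $\tau$. Theorem \ref{thm:action} gives $|H|\le(A_T+\frac12)D$. Hence
$\int_\tau^\infty D$ decays exponentially. Interpolation gives the pointwise estimates, and
the orbit $\gamma$ appears only at the end, as the limit of a Cauchy family of loops.

Several of the ideas involved are known. Untwisting a loop by the Reeb flow, which turns the
Morse-Bott condition into a clean intersection condition, is the starting point of \cite{GV}.
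After untwisting, \eqref{eq:action} is a version of Po\'zniak's isoperimetric inequality for
cleanly intersecting Lagrangians \cite[Lemma 3.4.5]{Poz}; we prove it directly.
Deducing decay from an inequality between action and energy is a classical scheme; see
\cite[Chapter 4]{MS}, and \cite{Zil} for vortices. For Reeb orbits of Bott type, it was used
with a local inequality coming from the Morse-Palais lemma in an early version of Li and
Ruan's paper \cite{LR}, according to \cite[Remarks 10.4 and 10.5]{LS}.
Interpolation is used to obtain decay in higher norms in \cite{AF}. What we add is the
global form \eqref{eq:action} of the inequality together with the function $H$.
Between them they remove all analysis near the orbit, as well as the separate treatment of
the Reeb component.

Beyond calculus, the proof quotes only interior regularity for pseudoholomorphic discs and
Sobolev interpolation. Both are stated in Section \ref{sec:convergence}.

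\part{The return map and the action inequality}\label{part:geometry}

This part concerns only the Reeb flow. Section \ref{sec:locus} shows that a point which is
almost fixed by the return map is close to a fixed point. Section \ref{sec:action} deduces
Theorem \ref{thm:action}. We fix an embedding $M\subset\R^k$ for the rest of the paper.
The letter $C$ denotes constants which may change from line to line.

\section{The locus of closed Reeb orbits}\label{sec:locus}

We first translate the Morse-Bott condition into a property of the return map.

\begin{lem}\label{lem:clean}
If condition $(1)$ of Definition \ref{defn:MB} holds, then $\phi^T$ is clean for all $T\ne0$.
\end{lem}

\begin{proof}
We may assume $T>0$. Let $p\in\Fix\phi^T$, put $z(t)=\phi^{Tt}(p)$, and let $\CR$ be the
component containing $(T,z)$. The solutions $(a,\eta)$ on $[0,1]$ of the linearization of
$\dot z=TX(z)$, where $a$ is the variation of $T$, are
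$$
\eta(t)=d\phi^{Tt}(v)+a\,t\,X(z(t)),\qquad a\in\R,\ v\in T_pM .
$$
Such a solution is periodic exactly when $d\phi^T(v)+aX(p)=v$. Applying $\lambda$ to this
equation gives $a=0$. This holds at every point of $\CR$, so the period is constant on $\CR$.
Thus evaluation at $t=0$ maps $\CR$ into $\Fix\phi^T$, and its differential maps the tangent
space at $(T,z)$ isomorphically onto $\ker(d\phi^T(p)-\id)$. The image of a small neighborhood
of $(T,z)$ is the required submanifold.
\end{proof}

\begin{lem}[Distance to the Fixed Set]\label{lem:distance}
If $\psi$ is clean and has a fixed point, then there is a constant $C$ such that
$$
\dist(p,\Fix\psi)\le C\dist(p,\psi(p))\qquad\text{for all }p\in M .
$$
\end{lem}

\begin{proof}
By compactness it suffices to prove this near each point $p_0$. If $p_0$ is not fixed, then
$\dist(p,\psi(p))$ has a positive lower bound near $p_0$, and the claim is clear.
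If $p_0$ is fixed, choose coordinates $(x,y)$ centered at $p_0$ in which $S=\{y=0\}$, and put
$F(x,y)=\psi(x,y)-(x,y)$. Then $F(x,0)=0$, and $\del_yF(0,0)$ is injective because $\psi$ is
clean. Therefore
$$
|F(x,y)|=\Big|\Big(\int_0^1\del_yF(x,sy)\,ds\Big)y\Big|\ge c\,|y|
$$
near the origin, for some $c>0$. Since $|y|$ is the coordinate distance from $(x,y)$ to the
fixed point $(x,0)$, this proves the lemma.
\end{proof}

\section{Proof of the action inequality}\label{sec:action}

\begin{proof}[Proof of Theorem \ref{thm:action}]
Put $\psi=\phi^{-T}$ and $p=x(0)$. The path
$$
c(t)=\phi^{-Tt}(x(t)),\qquad 0\le t\le1,
$$
runs from $p$ to $\psi(p)$, and $\dot c=d\phi^{-Tt}(\dot x-TX(x))$. Since the flow preserves
$\lambda$, its action and its length $\ell$ satisfy
$$
\int_c\lambda=\int_{S^1}x^*\lambda-T,\qquad \ell\le C\,\|\dot x-TX(x)\|_{L^2(S^1)} .
$$
So it suffices to prove $|\int_c\lambda|\le C\ell^2$, with $C$ independent of $x$.
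If $\psi$ has no fixed point, then $\ell\ge\min_{q\in M}\dist(q,\psi(q))>0$, and this follows
from $|\int_c\lambda|\le\ell$.

Otherwise Lemma \ref{lem:distance} gives a path $\alpha$ of length at most $C\ell$ from a fixed
point $q$ to $p$. Follow $\alpha$, then $c$, and then $\psi\circ\alpha$ backwards. The result is
a closed loop $\Gamma$ based at $q$, of length at most $C\ell$. Since $\psi^*\lambda=\lambda$,
the integrals of $\lambda$ over the first and last pieces cancel. Extend $\lambda$ to a
compactly supported smooth form $\sum\lambda_i\,dy^i$ on $\R^k$. As $\Gamma$ is closed,
$$
\int_c\lambda=\int_\Gamma\lambda=\sum_i\int_\Gamma\big(\lambda_i-\lambda_i(q)\big)\,dy^i .
$$
On $\Gamma$ we have $|\lambda_i-\lambda_i(q)|\le C\ell$, so the right hand side is at most
$C\ell^2$ in absolute value.
\end{proof}

\part{Exponential estimates}\label{part:analysis}

We now fix $w$ as in Theorem \ref{thm:main}, and allow constants called $C$ to depend on $w$.
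Section \ref{sec:L2} proves $L^2$-exponential decay of the $w^*TM$-valued one-form
$$
\beta=dw-X(w)\otimes\sigma,\qquad \sigma=T\,dt-\CQ\,d\tau .
$$
Section \ref{sec:convergence} completes the proof of the theorem, and Section
\ref{sec:symplectization} records the consequence for symplectizations.

\section{$L^2$-exponential decay}\label{sec:L2}

In this section $\int$ without limits means integration in $t$ over $S^1$ at fixed $\tau$,
the symbol $\|\cdot\|$ is the $L^2(S^1)$-norm, and a prime denotes $d/d\tau$.

\subsection{Preliminary identities}

Define the bounded functions
$$
f=\lambda(w_\tau)+\CQ,\qquad g=\lambda(w_t)-T,\qquad \rho=|\pi w_\tau|^2=|\pi w_t|^2 .
$$
Then $\beta(\del_\tau)=fX+\pi w_\tau$ and $\beta(\del_t)=gX+\pi w_t$. The first equation in
\eqref{eq:instanton} gives $d\lambda(w_\tau,w_t)=\rho$. Together with the second, it yields
\begin{equation}\label{eq:fg}
g_\tau=f_t+\rho,\qquad f_\tau=-g_t .
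\end{equation}
Put
$$
m(\tau)=\int g,\qquad D(\tau)=\int(f^2+g^2+\rho).
$$
By \eqref{eq:fg}, $m'=\int\rho$ and $\int f$ is constant. The definitions of $T$ and $\CQ$ say
that $m(0)=-E^\pi(w)$ and that $\int f=0$ at $\tau=0$. Hence
$$
\lim_{\tau\to\infty}m(\tau)=0,\qquad \int f=0\quad\text{for all }\tau .
$$
Theorem \ref{thm:action}, applied to the loop $w(\tau,\cdot)$, gives
\begin{equation}\label{eq:mD}
|m|\le A_T\int(g^2+\rho)\le A_TD .
\end{equation}
This is the only use of the Morse-Bott condition.

Since $\int f=0$, there is a unique smooth function $b$ on $[0,\infty)\times S^1$ with
$b_t=-f$ and $\int b=0$. It vanishes somewhere on each circle. Moreover $b_\tau$ has mean zero,
and $(b_\tau)_t=g_t$ by \eqref{eq:fg}. Therefore
\begin{equation}\label{eq:b}
|b|\le\|f\|,\qquad b_t=-f,\qquad b_\tau=g-m .
\end{equation}
In particular $b$ is bounded and Lipschitz. We define the \emph{corrected action}
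$$
H(\tau)=\int(1+b)\,g=m+\int bg .
$$
It is modeled on the Hamiltonian action $\int e^b(w^*\lambda-T\,dt)$ in the symplectization,
with $1+b$ in place of $e^b$.

\begin{lem}\label{lem:H}
We have
\begin{equation}\label{eq:H}
H'=D-m^2+\int b\rho .
\end{equation}
As $\tau\to\infty$, the function $b$ tends to zero uniformly in $t$, and $H$ tends to zero.
\end{lem}

\begin{proof}
By \eqref{eq:fg} and \eqref{eq:b},
$$
H'=\int(g-m)\,g+\int(1+b)(f_t+\rho).
$$
Integration by parts gives $\int(1+b)f_t=\int f^2$, and \eqref{eq:H} follows.

Since $m^2\le\|g\|^2$ and $b$ is bounded, \eqref{eq:H} implies $\|f\|^2\le H'+C\int\rho$.
The function $H$ is bounded and the $\pi$-energy is finite, so $f$ is square integrable on
$[0,\infty)\times S^1$. By \eqref{eq:b} so is $b$. A square integrable Lipschitz function on the
half-cylinder tends to zero uniformly at infinity. Thus $b\to0$, and $H=m+\int bg\to0$.
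\end{proof}

\subsection{The differential inequality}

\begin{prop}\label{prop:L2}
There is a constant $C$ such that
$\|\beta\|_{L^2([\tau,\infty)\times S^1)}\le Ce^{-\kappa\tau}$ for all $\tau\ge0$.
\end{prop}

\begin{proof}
Choose $\tau_0$ so that $|b|\le\frac14$ and $A_T|m|\le\frac14$ for $\tau\ge\tau_0$.
For such $\tau$ we have $|\int b\rho|\le D/4$, and $m^2\le D/4$ by \eqref{eq:mD}. So
\eqref{eq:H} gives
$$
H'\ge D/2 .
$$
Put $E(\tau)=\int_\tau^\infty D(s)\,ds$. We integrate the last inequality using $H\to0$, and
then apply \eqref{eq:b} and \eqref{eq:mD}. This shows that $E$ is finite and that
$$
E\le-2H\le2|m|+2\|f\|\,\|g\|\le(2A_T+1)\,D=-\frac1{2\kappa}\,E'
$$
on $[\tau_0,\infty)$. Hence $e^{2\kappa\tau}E(\tau)$ is non-increasing there. Since
$\int|\beta|^2\le2D$, the proposition follows.
\end{proof}

\section{Exponential convergence}\label{sec:convergence}

\subsection{$C^\infty$-exponential decay of $\beta$}

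We use the following two standard facts.
\begin{itemize}
\item \emph{Interior regularity} \cite[Theorem 4.1.1]{MS}. Consider pseudoholomorphic maps from
the open unit disc to a closed almost complex manifold. Any sequence of such maps with
uniformly bounded first derivatives has a $C^\infty_{\mathrm{loc}}$-convergent subsequence.
Consequently, a bound on the first derivative implies bounds on all derivatives at the center.
\item \emph{Interpolation} \cite[Theorems 4.12 and 5.2]{AdF}. For integers $l\ge0$ and $N>l+2$,
smooth functions $v$ on the closed unit square satisfy
\begin{equation}\label{eq:interpolation}
\|v\|_{C^l}\le C\|v\|_{W^{l+2,2}}\le C_{l,N}\,\|v\|_{L^2}^{1-\frac{l+2}N}\,\|v\|_{W^{N,2}}^{\frac{l+2}N}.
\end{equation}
\end{itemize}
Through the embedding $M\subset\R^k$, we regard $w$ and the components of $\beta$ as
$\R^k$-valued functions.

\begin{prop}\label{prop:smooth}
All partial derivatives of $w$ are bounded. All partial derivatives of $\beta$, including
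$\beta$ itself, are $O(e^{-\delta\tau})$.
\end{prop}

\begin{proof}
Give $(\R/\Z)\times M$, with first coordinate $r$, the almost complex structure
\begin{equation}\label{eq:Jtilde}
\widetilde J\del_r=X,\qquad \widetilde JX=-\del_r,\qquad \widetilde J|_\xi=J .
\end{equation}
On any unit disc in the universal cover of $[0,\infty)\times S^1$ we can write
$w^*\lambda\circ j=da$, that is, $a_\tau=\lambda(w_t)$ and $a_t=-\lambda(w_\tau)$. By
\eqref{eq:instanton}, the map $(a\bmod1,w)$ is $\widetilde J$-holomorphic. Its derivative is
bounded independently of the disc. Interior regularity bounds all derivatives of $w$ on
$\{\tau\ge1\}$, and the rest of the domain is compact. It follows that all derivatives of
$\beta$ are bounded as well.

Given $l$, choose $N$ so large that $\kappa(1-\frac{l+2}N)\ge\delta$. Apply
\eqref{eq:interpolation} to the components of $\beta$ on $[\tau,\tau+1]\times[0,1]$, and use
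Proposition \ref{prop:L2}.
\end{proof}

\subsection{$C^0$-exponential convergence and the end of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{eq:main1} is the bound $|\beta|\le Ce^{-\delta\tau}$.

For \eqref{eq:main2}, differentiate $dw=\beta+X(w)\otimes\sigma$. Since $\sigma$ has constant
coefficients and $\nabla_XX=0$,
$$
\nabla dw=\nabla\beta+(\nabla_{dw}X)\otimes\sigma=\nabla\beta+(\nabla_\beta X)\otimes\sigma .
$$
Therefore, for $l\ge1$, the components of $\nabla^ldw$ are linear combinations of the components
of $\beta$ and their partial derivatives, with bounded coefficients.
Proposition \ref{prop:smooth} gives \eqref{eq:main2}.

For \eqref{eq:main0}, put $v(\tau,t)=w(\tau,t+\CQ\tau/T)$; this is just $w$ when $\CQ=0$. The form
$\sigma$ vanishes on $\del_\tau+(\CQ/T)\del_t$, so
$$
|v_\tau|+|v_t-TX(v)|\le Ce^{-\delta\tau}.
$$
Integrating the bound on $v_\tau$ shows that $v(\tau,\cdot)$ converges uniformly to a loop $z$, with
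$$
\dist(v(\tau,t),z(t))\le Ce^{-\delta\tau}.
$$
Then $v_t(\tau,\cdot)$ converges uniformly to $TX(z)$, so $\dot z=TX(z)$. Thus $z(t)=\gamma(Tt)$ for
a $T$-periodic Reeb trajectory $\gamma$. Replacing $t$ by $t-\CQ\tau/T$ in the last estimate gives
\eqref{eq:main0}.
\end{proof}

\section{The case of symplectizations}\label{sec:symplectization}

Formula \eqref{eq:Jtilde} also defines an almost complex structure on $\R\times M$. If
$(a,w):[0,\infty)\times S^1\to\R\times M$ is $\widetilde J$-holomorphic, then $w$ is a contact
instanton with $w^*\lambda\circ j=da$, so its charge is zero.

\begin{cor}
Suppose in addition that $w$ satisfies Hypothesis \ref{hypo:basic} and that $\phi^T$ is clean.
Then, besides \eqref{eq:main0}--\eqref{eq:main2}, there is a constant $a_0$ such that
$a-T\tau-a_0$ and all its derivatives are $O(e^{-\delta\tau})$.
\end{cor}

\begin{proof}
We have $d(a-T\tau)=g\,d\tau-f\,dt$. The functions $f$ and $g$ are the components of
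$\lambda(\beta)$, so by Proposition \ref{prop:smooth} they are $O(e^{-\delta\tau})$ with all
derivatives. Integration in $\tau$ shows that $a-T\tau$ converges at this rate to a function of
$t$. That function is constant because $f\to0$ uniformly.
\end{proof}

\end{document}
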